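\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem,lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}

\title[The Reversible Gray-Scott Model]{Dynamics and Irreversible Limit of the Reversible Gray-Scott Model via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the theorems of Lauren\c{c}ot and Walker on the reversible Gray-Scott model. Each trajectory is viewed as a solution to a linear exchange system, for which a maximum principle and a pointwise lower bound hold. These two facts yield global existence, convergence to a steady state, the identification of that state, and exponential stability, without Liapunov functionals, linearization, or center manifolds. The convergence is moreover uniform and exponentially fast for every non-negative initial value. The irreversible limit is obtained in the uniform norm from Gronwall's lemma.
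\end{abstract}

\maketitle

\section{Introduction}\label{S0}

The Gray-Scott equations
\begin{equation}\label{GS}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2-k_1u_1+a\,, \\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-u_2\,,
\end{split}
\end{equation}
govern two diffusing species which take part in the autocatalytic reaction $U_1+2U_2\to 3U_2$, and they are a standard example of pattern formation \cite{Pea1993}. Liang, Jiang, Liu, Wang, and Zhang \cite{LJLWZ2022} embedded them in the closed reversible network
\begin{equation*}
U_4\leftrightarrows U_1\,,\qquad U_1+2U_2\leftrightarrows 3U_2\,,\qquad U_2\leftrightarrows U_3\,,
\end{equation*}
and solved the resulting system~\eqref{U} locally in time, and globally for small data. Its steady states and transient patterns are investigated in \cite{HLWY2025}.

The large data theory is due to Lauren\c{c}ot and Walker \cite{LW2025}. Their central result states that every non-negative solution converges to one of two homogeneous steady states, determines which one, and asserts that the positive one is locally exponentially stable. Its proof combines a family of Liapunov functionals, LaSalle's principle, the spectral analysis of two linearizations, the principle of linearized stability, and a center manifold reduction. They also establish global well-posedness in $L_p$, $p>n$, and they recover~\eqref{GS} as a limit by means of improved duality estimates and compactness.

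The purpose of this note is to prove these three theorems by elementary means. Each of the above reactions turns one molecule into one other molecule. If the factor $u_2^2$ is regarded as a given coefficient, then the rescaled concentrations solve a \emph{linear} system in which neighbors in the chain
\begin{equation}\label{chain}
4\;\text{---}\;1\;\text{---}\;2\;\text{---}\;3
\end{equation}
relax towards each other. The minimum of the four unknowns thus cannot decrease. Once it is positive, no link of the chain can weaken beyond a fixed level, and the uniform distance to the conserved mean shrinks by a fixed factor every three units of time. As for the irreversible limit, it is a regular perturbation in the uniform norm, so that only the limit problem has to be estimated.

Several ingredients are borrowed. The rescaled concentrations are the arguments of the Liapunov functionals of \cite{LW2025}, where they are shown to be bounded in absolute value. The closest precedent for our treatment of the boundary steady state is the work of Desvillettes, Fellner, and Tang \cite[Sections~1 and~3]{DFT2017} on the two-species reaction $2A\leftrightarrows A+B$. They propagate positive lower bounds by comparison and obtain the analogue of the alternative in Theorem~\ref{T2}; see also \cite{CJPT2021}. We replace the entropy estimates of these papers by Doeblin's classical contraction argument for Markov chains \cite[Chapter~16]{MT2009}. The sources of the standard existence arguments are indicated where they occur. No result of \cite{LW2025} is used.

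\section{Main Results}\label{S1}

Let $\Omega\subset\R^n$ be a bounded, connected, smooth domain and let $d_i$ and $k_i$, $1\le i\le4$, be positive numbers. We study
\begin{equation}\label{U}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2+k_2u_2^3-k_1u_1+k_4u_4\,,\\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-k_2u_2^3-u_2+k_3u_3\,,\\
\partial_t u_3&= d_3\Delta u_3+u_2-k_3u_3\,,\\
\partial_t u_4&= d_4\Delta u_4+k_1u_1-k_4u_4\,,
\end{split}
\end{equation}
in $(0,\infty)\times\Omega$ for $\bu=(u_i)_{1\le i\le 4}$, with $\bu(0)=\bu^0$. All equations in this note carry homogeneous Neumann boundary conditions. For vector-valued functions, inequalities are meant componentwise and $\|\bu\|_q:=\max_i\|u_i\|_q$. We put
\begin{equation*}
\mathcal{Z}_{p,\varrho}:=\Big\{\bu\in L_p(\Omega,\R^4)\ :\ \sum_{i=1}^4\int_\Omega u_i\,\rd x=\varrho\Big\}\,,\qquad \mathcal{Z}_{p,\varrho}^+:=\{\bu\in\mathcal{Z}_{p,\varrho}\ :\ \bu\ge0\}\,.
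\end{equation*}
A \emph{strong solution} on an interval $J$ with left endpoint $s\in J$ is a solution in
\begin{equation*}
C\big(J,L_p(\Omega)\big)\cap C^1\big(J\setminus\{s\},L_p(\Omega)\big)\cap C\big(J\setminus\{s\},W_p^2(\Omega)\big)\,.
\end{equation*}
We always take $p>n$, so that strong solutions are continuous on $(J\setminus\{s\})\times\bar\Omega$.

The first statement is \cite[Theorem~2.1]{LW2025}.

\begin{thm}\label{T1}
Let $p\in(n,\infty)$ and $\varrho\in\R$. For each $\bu^0\in\mathcal{Z}_{p,\varrho}$, problem~\eqref{U} has exactly one strong solution $\bu=\bu(\cdot;\bu^0)$ on $[0,\infty)$. These solutions form a global semiflow on $\mathcal{Z}_{p,\varrho}$ which leaves $\mathcal{Z}_{p,\varrho}^+$ invariant. Every orbit is relatively compact in $\mathcal{Z}_{p,\varrho}$ and satisfies $\sup_{t\ge t_0}\|\bu(t)\|_{W_p^1}<\infty$ for all $t_0>0$.
\end{thm}

To describe the long-term behavior, we introduce the weights
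\begin{equation*}
(m_1,m_2,m_3,m_4):=\Big(1,\frac1{k_2},\frac1{k_2k_3},\frac{k_1}{k_4}\Big)\,,
\end{equation*}
in terms of which the positive steady state and the boundary steady state of mass $\varrho>0$ are
\begin{equation}\label{eq}
\bE_{\circ,\varrho}:=\frac{\varrho}{|\Omega|}\,\frac{(m_1,m_2,m_3,m_4)}{m_1+m_2+m_3+m_4}\,,\qquad
\bE_{b,\varrho}:=\frac{\varrho}{|\Omega|}\,\frac{(m_1,0,0,m_4)}{m_1+m_4}\,.
\end{equation}

\begin{thm}\label{T2}
Let $p\in(n,\infty)$ and $\varrho>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\bu^0\in\mathcal{Z}_{p,\varrho}^+$. Put $*=b$ if $u_2^0=u_3^0=0$ and $*=\circ$ otherwise. There are $C>0$ and $\omega>0$, depending on $\bu^0$, such that
\begin{equation*}
\|\bu(t;\bu^0)-\bE_{*,\varrho}\|_\infty\le Ce^{-\omega t}\,,\qquad t\ge1\,.
\end{equation*}
\item There are positive numbers $r$, $C_0$, and $\omega_0$ such that
\begin{equation*}
\|\bu(t;\bu^0)-\bE_{\circ,\varrho}\|_p\le C_0e^{-\omega_0t}\|\bu^0-\bE_{\circ,\varrho}\|_p\,,\qquad t\ge0\,,
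\end{equation*}
for all $\bu^0\in\mathcal{Z}_{p,\varrho}^+$ with $\|\bu^0-\bE_{\circ,\varrho}\|_p\le r$.
\end{enumerate}
\end{thm}

Since $\bE_{b,\varrho}\ne\bE_{\circ,\varrho}$, the limit is $\bE_{b,\varrho}$ exactly when $u_2^0=u_3^0=0$. Hence Theorem~\ref{T2} contains \cite[Theorem~2.2]{LW2025}, where $p\ge3$ is required and the convergence in~(a) is stated in $L_p(\Omega)$ without a rate.

\begin{rem}
We make no attempt to optimize $\omega_0$. The intermediate results of \cite{LW2025} which relate it to a spectral gap, or which describe sign-changing solutions near $\bE_{b,\varrho}$, are not needed and not reproved here.
\end{rem}

The last result concerns the irreversible limit. Here and below, $S(t)$ denotes the Neumann heat semigroup.

\begin{thm}\label{T3}
Let $p\in(n,\infty)$ and let $u_1^0,u_2^0,u_3^0,a\in W_p^1(\Omega)$ be non-negative. For $\varepsilon\in(0,1)$, let $\bu_\varepsilon$ solve~\eqref{U} with $k_2=k_3=k_4=d_4=\varepsilon$ and initial value $(u_1^0,u_2^0,u_3^0,a/\varepsilon)$. Let $(u_1,u_2,u_3)$ be the classical solution to~\eqref{GS} and $\partial_tu_3=d_3\Delta u_3+u_2$ with initial value $(u_1^0,u_2^0,u_3^0)$. For each $T>0$, there is $C_T>0$ such that
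\begin{equation*}
\sup_{t\in[0,T]}\big\|(u_{1,\varepsilon}-u_1,u_{2,\varepsilon}-u_2,u_{3,\varepsilon}-u_3,\varepsilon u_{4,\varepsilon}-a)(t)\big\|_\infty\le C_T(\varepsilon+\rho_\varepsilon)
\end{equation*}
for all sufficiently small $\varepsilon$, where
\begin{equation*}
\rho_\varepsilon:=\sup_{0\le t\le\varepsilon T}\|S(t)a-a\|_\infty\longrightarrow0\quad\text{as }\ \varepsilon\to0\,.
\end{equation*}
\end{thm}

This contains \cite[Theorem~2.3]{LW2025}, in which the first three components converge in $L_q(\Omega)$ for some $q\in(1,2)$ and the fourth one in $L_2(\Omega)$. For a constant source $a$ we have $\rho_\varepsilon=0$, and the error is of order $\varepsilon$.

Section~\ref{S2} sets up the linear system and proves Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S3} and~\ref{S4}, respectively.

\section{Well-Posedness and the Maximum Principle}\label{S2}

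We rely on the following textbook properties of the heat semigroup, see \cite{Dav1989,Lun1995} and \cite[Section~4.3]{Paz1983}. The letter $c$ stands for positive constants that may change from line to line.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $S(t)$ preserves non-negativity, constants, and integrals. It is a contraction in $L_q(\Omega)$ for $1\le q\le\infty$, and it is strongly continuous in $C(\bar\Omega)$ and, for $q<\infty$, in $L_q(\Omega)$.
\item\label{H2} For $1<q<\infty$ and $t>0$,
\begin{equation*}
\|S(t)g\|_\infty\le c\big(1+t^{-n/(2q)}\big)\|g\|_q\,,\qquad \|S(t)g\|_{W_q^1}\le c\big(1+t^{-1/2}\big)\|g\|_q\,.
\end{equation*}
\item\label{H3} For each $t_*>0$ there is $\kappa_*>0$ such that $S(t)g\ge\kappa_*\|g\|_1$ whenever $t\ge t_*$ and $g\ge0$. (The heat kernel at time $t_*$ is continuous and positive on $\bar\Omega\times\bar\Omega$, and \ref{H1} extends the bound to later times.)
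\item\label{H4} Let $z$ be given by Duhamel's formula for $\partial_tz-d\Delta z=g$ on $[s,T]$, with $z(s)\in L_p(\Omega)$. If $g$ is bounded in $L_p(\Omega)$, then $z$ is locally H\"older continuous from $(s,T]$ to $L_p(\Omega)$. If $g$ is in addition locally H\"older continuous from $(s,T]$ to $L_p(\Omega)$, then $z$ is a strong solution.
\end{enumerate}
We write $\bS(t):=\mathrm{diag}\big(S(d_it)\big)$ and denote the vector of reaction terms in~\eqref{U} by $F(\bu)$.

Given a solution $\bu$ to~\eqref{U}, the functions $w_i:=u_i/m_i$ satisfy
\begin{equation}\label{W}
\begin{split}
\partial_tw_1-d_1\Delta w_1&=u_2^2(w_2-w_1)+k_1(w_4-w_1)\,,\\
\partial_tw_2-d_2\Delta w_2&=k_2u_2^2(w_1-w_2)+(w_3-w_2)\,,\\
\partial_tw_3-d_3\Delta w_3&=k_3(w_2-w_3)\,,\\
\partial_tw_4-d_4\Delta w_4&=k_4(w_1-w_4)\,.
\end{split}
\end{equation}
Thus $\bw$ solves a linear system of the form
\begin{equation}\label{L}
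\partial_tz_i-d_i\Delta z_i=\sum_{j\in I\setminus\{i\}}b_{ij}(t,x)(z_j-z_i)\,,\qquad i\in I\subset\{1,2,3,4\}\,,
\end{equation}
whose coefficients $b_{ij}$ are non-negative, and continuous after the initial time. These two properties are always assumed for~\eqref{L}. We identify $\mu\in\R$ with $(\mu,\dots,\mu)$ and stress that, if $\bz$ solves~\eqref{L}, then so does $\mu\pm\bz$, with the same coefficients.

We begin with the maximum principle for weakly coupled systems \cite[Chapter~3]{PW1967}, in a form that allows for unbounded initial values.

\begin{lem}\label{L1}
Let $\bz$ be a strong solution to~\eqref{L} on $[s,T]$. Assume that $\sum_{j\ne i}b_{ij}(t,x)\le\beta(t)$ for all $i\in I$, where $\beta$ is continuous and integrable on $(s,T]$. If $\bz(s)\ge\mu$ for some $\mu\in\R$, then $\bz(t)\ge\mu$ for $t\in[s,T]$. The same is true for upper bounds.
\end{lem}

\begin{proof}
Replacing $\bz$ by $\pm(\bz-\mu)$, we only have to show that $\bz(s)\ge0$ implies $\bz\ge0$. Set $\by(t):=\exp\big(\int_s^t\beta\big)\bz(t)$ and let $B$ be the matrix with entries $B_{ij}:=b_{ij}$ for $j\ne i$ and $B_{ii}:=\beta-\sum_{j\ne i}b_{ij}$. All these entries lie in $[0,\beta]$, and
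\begin{equation}\label{duh}
\by(t)=\bS(t-s)\bz(s)+\int_s^t\bS(t-\sigma)(B\by)(\sigma)\,\rd\sigma\,.
\end{equation}
By \ref{H1}, the negative part $\by^-:=\max\{-\by,0\}$ obeys
\begin{equation*}
\|\by^-(t)\|_p\le\Big\|\int_s^t\bS(t-\sigma)(B\by^-)(\sigma)\,\rd\sigma\Big\|_p\le4\int_s^t\beta(\sigma)\|\by^-(\sigma)\|_p\,\rd\sigma\,,
\end{equation*}
and it vanishes by Gronwall's lemma.
\end{proof}

Local existence follows from the usual fixed point argument for singular data \cite{Wei1980,BC1996}.

\begin{prop}\label{P1}
Let $p\in(n,\infty)$ and $\alpha:=n/(2p)<1/2$. For $R>0$, there are $\tau\in(0,1]$ and $L>0$ such that~\eqref{U} has a unique strong solution on $[0,\tau]$ whenever $\|\bu^0\|_p<R$. Any two of these solutions satisfy
\begin{equation}\label{lip}
\|(\bu-\bv)(t)\|_p+t^\alpha\|(\bu-\bv)(t)\|_\infty\le L\|\bu^0-\bv^0\|_p\,,\qquad t\in(0,\tau]\,.
\end{equation}
\end{prop}

\begin{proof}
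Let $X$ be the Banach space of all $\bu\in C([0,\tau],L_p(\Omega))$ for which
\begin{equation*}
\|\bu\|_X:=\sup_{0<t\le\tau}\big(\|\bu(t)\|_p+t^\alpha\|\bu(t)\|_\infty\big)<\infty\,.
\end{equation*}
By \ref{H1} and \ref{H2}, $\|\bS(\cdot)\bu^0\|_X\le c_0\|\bu^0\|_p$ with $c_0$ independent of $\tau\le1$. Since $F$ is a cubic polynomial,
\begin{equation}\label{F}
\|F(\bu)-F(\bv)\|_p\le c\big(1+\|\bu\|_\infty^2+\|\bv\|_\infty^2\big)\|\bu-\bv\|_p\,.
\end{equation}
On the closed ball of radius $2c_0R$ in $X$, the map $N[\bu](t):=\int_0^t\bS(t-\sigma)F(\bu(\sigma))\,\rd\sigma$ therefore has Lipschitz constant at most
\begin{equation*}
c(1+R^2)\sup_{0<t\le\tau}\int_0^t\big(1+t^\alpha(t-\sigma)^{-\alpha}\big)\sigma^{-2\alpha}\,\rd\sigma\le c(1+R^2)\tau^{1-2\alpha}\,.
\end{equation*}
We choose $\tau$ so that this is at most $1/2$. As $N[0]=0$, the map $\bu\mapsto\bS(\cdot)\bu^0+N[\bu]$ is a contraction of the ball, and its fixed points satisfy~\eqref{lip} with $L=2c_0$. They are bounded away from $t=0$, so~\eqref{F} and the two parts of \ref{H4} show that they are strong solutions.

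Let $\bv$ be any strong solution with $\bv(0)=\bu^0$. For small $s>0$, we have $\|\bv(s)\|_p<R$, and $\bv(s+\cdot)$ is bounded on compact time intervals. By~\eqref{F} and Gronwall's lemma, it coincides with the fixed point issued from $\bv(s)$ as long as both are defined. Letting $s\to0$ and using~\eqref{lip} gives $\bv=\bu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{P1} provides a unique maximal strong solution on some interval $[0,t^+)$. Its mass is constant because the components of $F$ add up to zero. By~\eqref{lip} with $\bv=0$, the function $\|\bu(t)\|_\infty^2$ is integrable near $t=0$. Hence Lemma~\ref{L1} applies to~\eqref{W} on every $[s,T]\subset[0,t^+)$, with $\beta(t)=c(1+\|u_2(t)\|_\infty^2)$. It shows that $\bu^0\ge0$ implies $\bu\ge0$, and that, whatever the sign of $\bu^0$,
\begin{equation}\label{sup}
\|\bw(t)\|_\infty\le\|\bw(s)\|_\infty\,,\qquad 0\le s\le t<t^+\,.
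\end{equation}
The right-hand side is finite for $s>0$, so the orbit is bounded in $L_p(\Omega)$. Proposition~\ref{P1} can thus be restarted along the orbit with fixed $\tau$ and $L$. This gives $t^+=\infty$ and, by iteration of~\eqref{lip}, continuous dependence on $\bu^0$, uniformly on bounded time intervals. Together with uniqueness, this is the semiflow property.

Finally, $\bu$ and $F(\bu)$ are bounded on $[t_0/2,\infty)\times\Omega$ by~\eqref{sup}. Duhamel's formula on $[t-t_0/2,t]$ and \ref{H2} then bound $\|\bu(t)\|_{W_p^1}$ uniformly for $t\ge t_0$. The orbit is relatively compact since $\bu([0,1])$ is compact and $W_p^1(\Omega)$ embeds compactly in $L_p(\Omega)$.
\end{proof}

\section{Long-Term Behavior}\label{S3}

We first extract a lower bound from~\eqref{duh} and turn it into a decay estimate for~\eqref{L}. Both are then applied to~\eqref{W}.

\subsection{Contraction for the Linear System}\label{S3.1}

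The next lemma says that, within one unit of time, the mass of a component spreads over all of $\Omega$ and reaches the components linked to it.

\begin{lem}\label{L2}
There is $\kappa>0$, depending only on $\Omega$ and the $d_i$, with the following property. Let $\bz\ge0$ be a strong solution to~\eqref{L} on $[s,s+1]$, and assume that $\sum_{j\ne i}b_{ij}\le\beta$ for all $i\in I$ and some constant $\beta$. Then, for $i\in I$,
\begin{align}
\|z_i(t)\|_1&\ge e^{-\beta}\|z_i(s)\|_1\,,\qquad t\in[s,s+1]\,,\label{low1}\\
\min_{\bar\Omega}z_i(s+1)&\ge\kappa e^{-\beta}\Big(\|z_i(s)\|_1+\sum_{j\ne i}\underline{b}_{ij}\|z_j(s)\|_1\Big)\,,\label{low2}
\end{align}
where $\underline{b}_{ij}$ is the infimum of $b_{ij}$ over $(s,s+1]\times\Omega$.
\end{lem}

\begin{proof}
All terms in~\eqref{duh} are now non-negative. Dropping the integral gives $\|y_i(t)\|_1\ge\|z_i(s)\|_1$, whence~\eqref{low1}. By \ref{H3}, there is $\kappa>0$ such that $S(d_it)g\ge2\kappa\|g\|_1$ for all $i$, $t\ge1/2$, and $g\ge0$. Keeping only the first half of the integral in~\eqref{duh}, we find
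\begin{equation*}
e^{\beta}z_i(s+1)\ge2\kappa\|z_i(s)\|_1+2\kappa\sum_{j\ne i}\underline{b}_{ij}\int_s^{s+1/2}\|y_j(\sigma)\|_1\,\rd\sigma\,,
\end{equation*}
and~\eqref{low2} follows from $\|y_j(\sigma)\|_1\ge\|z_j(s)\|_1$.
\end{proof}

Let $\langle g\rangle:=|\Omega|^{-1}\int_\Omega g\,\rd x$ and define the weighted mean of $\bz=(z_i)_{i\in I}$ by
\begin{equation*}
\bar z:=\frac{\sum_{i\in I}m_i\langle z_i\rangle}{\sum_{i\in I}m_i}\,.
\end{equation*}

\begin{prop}\label{P2}
Let $I=\{1,2,3,4\}$ or $I=\{1,4\}$. Let $\bz$ be a strong solution to~\eqref{L} on $[s,\infty)$ such that $\bz(s)$ is bounded and $\bar z$ does not depend on time. Assume that there are positive constants $\beta$ and $\delta$ such that $\sum_{j\ne i}b_{ij}\le\beta$ for all $i\in I$, and $b_{ij}\ge\delta$ whenever $i,j\in I$ are neighbors in~\eqref{chain}. Then
\begin{equation*}
\|\bz(t)-\bar z\|_\infty\le2e^{-\omega(t-s)}\|\bz(s)-\bar z\|_\infty\,,\qquad t\ge s\,,
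\end{equation*}
where $\omega>0$ depends only on $\Omega$, the $d_i$, $\beta$, and $\delta$.
\end{prop}

\begin{proof}
Fix $t\ge s$ and put $\eta(t):=\|\bz(t)-\bar z\|_\infty$. By Lemma~\ref{L1}, $\eta$ is non-increasing and, for either choice of sign,
\begin{equation*}
\boldsymbol{\zeta}:=\eta(t)\pm(\bz-\bar z)
\end{equation*}
is a non-negative solution to~\eqref{L} on $[t,\infty)$. Its weighted mean is $\eta(t)$.

Let $\lambda:=\min\{1/2,\kappa e^{-\beta}|\Omega|,\kappa e^{-\beta}|\Omega|\delta\}$. According to~\eqref{low2}, $\zeta_i(\sigma+1)\ge\lambda\langle\zeta_j(\sigma)\rangle$ for $\sigma\ge t$ if $i$ and $j$ are equal or neighbors. Any two indices in $I$ are joined by three such steps, so that
\begin{equation*}
\zeta_i(t+3)\ge\lambda^3\langle\zeta_j(t)\rangle\,,\qquad i,j\in I\,.
\end{equation*}
Averaging over $j$ with the weights $m_j$ yields $\zeta_i(t+3)\ge\lambda^3\eta(t)$. As this holds for both signs,
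\begin{equation*}
\eta(t+3)\le(1-\lambda^3)\,\eta(t)\,.
\end{equation*}
The claim follows by iteration, with $e^{-3\omega}:=1-\lambda^3\ge1/2$.
\end{proof}

\subsection{Convergence and Stability}\label{S3.2}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\bu^0\in\mathcal{Z}_{p,\varrho}^+$. Then $\bw\ge0$, and the coefficients of~\eqref{W} are bounded on $[t_0,\infty)\times\Omega$ for every $t_0>0$ by~\eqref{sup}. Conservation of mass means that $\bar w=\varrho/(|\Omega|\sum_{i=1}^4m_i)$ at all times, and $\bE_{\circ,\varrho}=\bar w\,(m_1,m_2,m_3,m_4)$ by~\eqref{eq}.

\smallskip
\noindent$\bullet$ \emph{Proof of \textup{(a)} when $u_2^0=u_3^0=0$.} The second and third equations in~\eqref{U} give
\begin{equation*}
\|(u_2,u_3)(t)\|_p\le c\int_0^t\big(1+\|\bu(\sigma)\|_\infty^2\big)\|(u_2,u_3)(\sigma)\|_p\,\rd\sigma\,,
\end{equation*}
so $u_2=u_3\equiv0$ by Gronwall's lemma. Hence $(w_1,w_4)$ solves~\eqref{L} with $I=\{1,4\}$, $b_{14}=k_1$, and $b_{41}=k_4$, and its weighted mean is $\varrho/(|\Omega|(m_1+m_4))$. Proposition~\ref{P2} with $s=1$ gives the convergence to $\bE_{b,\varrho}$.

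\smallskip
\noindent$\bullet$ \emph{Proof of \textup{(a)} when $(u_2^0,u_3^0)\ne0$.} By continuity, $w_2(t_0)$ or $w_3(t_0)$ is non-zero for some $t_0>0$, and by~\eqref{low1} this component is non-zero at all later times. We now apply~\eqref{low2} three times. Since $b_{23}=1$ and $b_{32}=k_3$, both $w_2$ and $w_3$ are positive on $[t_0+1,\infty)\times\bar\Omega$. Then $b_{12}=u_2^2$ has a positive infimum on each compact subset of this set, so $w_1$ is positive on $[t_0+2,\infty)\times\bar\Omega$. Since $b_{41}=k_4$, also $w_4$ is positive on $\bar\Omega$ at time $s:=t_0+3$.

Thus $\bw(s)\ge\mu$ for some $\mu>0$, and Lemma~\ref{L1} implies that $\bw(t)\ge\mu$ for all $t\ge s$. In particular, $b_{12}=u_2^2\ge(\mu/k_2)^2$ and $b_{21}\ge\mu^2/k_2$ on $[s,\infty)\times\Omega$. Proposition~\ref{P2} with $I=\{1,2,3,4\}$, together with~\eqref{sup} on $[1,s]$, gives the convergence to $\bE_{\circ,\varrho}$.

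\smallskip
\noindent$\bullet$ \emph{Proof of \textup{(b)}.} We use Proposition~\ref{P1} with $R:=\|\bE_{\circ,\varrho}\|_p+2$ and $\bv\equiv\bE_{\circ,\varrho}$. If $\|\bu^0-\bE_{\circ,\varrho}\|_p\le r\le1$, then~\eqref{lip} provides the desired estimate on $[0,\tau]$, as well as
\begin{equation*}
\|\bw(\tau)-\bar w\|_\infty\le c\|\bu^0-\bE_{\circ,\varrho}\|_p\,,
\end{equation*}
with $c$ independent of $\bu^0$. Choose $r$ so that $cr\le\bar w/2$. Then $\bar w/2\le\bw\le3\bar w/2$ on $[\tau,\infty)\times\Omega$ by Lemma~\ref{L1}. Consequently, Proposition~\ref{P2} applies with $s=\tau$ and with $\beta$ and $\delta$ independent of $\bu^0$. Calling its rate $\omega_0$, we obtain, for $t\ge\tau$,
\begin{equation*}
\|\bu(t)-\bE_{\circ,\varrho}\|_p\le c\|\bw(t)-\bar w\|_\infty\le ce^{-\omega_0(t-\tau)}\|\bu^0-\bE_{\circ,\varrho}\|_p\,.\qedhere
\end{equation*}
\end{proof}

\section{Convergence to the Classical Gray-Scott Model}\label{S4}

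The only information we need on the limit problem is that its solution does not blow up. This is known from \cite{HMP1987} and is taken for granted in the statement of Theorem~\ref{T3}. For completeness, and since $a$ may depend on $x$, we include a proof. It uses an exponential functional of the kind introduced by Haraux and Youkana \cite{HY1988} and refined by Barabanova \cite{Bar1994}.

\begin{lem}\label{L3}
Let $p>n$ and let $u_1^0,u_2^0,a\in W_p^1(\Omega)$ be non-negative. Then~\eqref{GS} has a unique global classical solution, continuous on $[0,\infty)\times\bar\Omega$, with initial value $(u_1^0,u_2^0)$.
\end{lem}

\begin{proof}
The data and the source are H\"older continuous on $\bar\Omega$. There is thus a unique local classical solution, which can be continued as long as it is bounded \cite[Chapter~7]{Lun1995}. The scalar comparison principle gives $u_2\ge0$ and $0\le u_1\le M:=1+\|u_1^0\|_\infty+\|a\|_\infty/k_1$. We set
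\begin{equation*}
\gamma:=\frac{4d_1d_2}{(d_1+d_2)^2}\,,\qquad\theta:=\frac{\gamma}{2M}\,,\qquad h:=2M-u_1\in[M,2M]\,,\qquad\psi:=h^{-\gamma}e^{\theta u_2}\,,
\end{equation*}
and $P:=\nabla u_1/h$, $Q:=\theta\nabla u_2$. Integration by parts gives
\begin{align*}
\frac{\rd}{\rd t}\int_\Omega\psi\,\rd x&=-\int_\Omega\psi\Big[d_1\gamma(\gamma+1)|P|^2+(d_1+d_2)\gamma\,P\cdot Q+d_2|Q|^2\Big]\,\rd x\\
&\quad+\int_\Omega\psi\Big[\Big(\theta-\frac\gamma h\Big)u_1u_2^2+\frac\gamma h(a-k_1u_1)-\theta u_2\Big]\,\rd x\,.
\end{align*}
The first bracket is non-negative because $(d_1+d_2)^2\gamma^2=4d_1d_2\gamma\le4d_1d_2\gamma(\gamma+1)$. The second one is at most $\gamma\|a\|_\infty/M$ because $\theta\le\gamma/h$. On bounded time intervals, $e^{\theta u_2}$ is therefore bounded in $L_1(\Omega)$, and so $u_1u_2^2$ is bounded in $L_p(\Omega)$. By \ref{H2},
\begin{equation*}
\|u_2(t)\|_\infty\le\|u_2^0\|_\infty+c\int_0^t\big(1+(t-\sigma)^{-n/(2p)}\big)\|(u_1u_2^2)(\sigma)\|_p\,\rd\sigma\,,
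\end{equation*}
which rules out blowup in finite time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $\bv_\varepsilon:=(u_{1,\varepsilon},u_{2,\varepsilon},u_{3,\varepsilon},\varepsilon u_{4,\varepsilon})$ and $\bv:=(u_1,u_2,u_3,a)$. They have the same initial value $\bv^0$, which belongs to $C(\bar\Omega)$. Define
\begin{align*}
G(\xi)&:=\big(-\xi_1\xi_2^2-k_1\xi_1+\xi_4,\ \xi_1\xi_2^2-\xi_2,\ \xi_2,\ 0\big)\,,\\
H(\xi)&:=\big(\xi_2^3,\ \xi_3-\xi_2^3,\ -\xi_3,\ k_1\xi_1-\xi_4\big)\,,
\end{align*}
for $\xi\in\R^4$, and $\bS_\varepsilon(t):=\mathrm{diag}\big(S(d_1t),S(d_2t),S(d_3t),S(\varepsilon t)\big)$. Then
\begin{align*}
\bv_\varepsilon(t)&=\bS_\varepsilon(t)\bv^0+\int_0^t\bS_\varepsilon(t-\sigma)(G+\varepsilon H)(\bv_\varepsilon(\sigma))\,\rd\sigma\,,\\
\bv(t)&=\bS_\varepsilon(t)\bv^0+\int_0^t\bS_\varepsilon(t-\sigma)G(\bv(\sigma))\,\rd\sigma+\big(0,0,0,a-S(\varepsilon t)a\big)\,.
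\end{align*}
For fixed $\varepsilon$, the function $\bv_\varepsilon$ is bounded by~\eqref{sup} with $s=0$. The first formula and \ref{H1} then show that it is continuous in $C(\bar\Omega)$ up to $t=0$. The same continuity holds for $\bv$ by Lemma~\ref{L3} and Duhamel's formula for $u_3$. Hence $Y_\varepsilon(t):=\|(\bv_\varepsilon-\bv)(t)\|_\infty$ is continuous, with $Y_\varepsilon(0)=0$. Also, $\rho_\varepsilon\to0$ by \ref{H1}.

Equip $\R^4$ with the maximum norm. Let $K$ be both a Lipschitz constant of $G$ and a bound for $H$ on the closed ball of radius $1+\sup_{[0,T]}\|\bv\|_\infty$. It does not depend on $\varepsilon$. Since $\bS_\varepsilon(t)$ is a contraction in $L_\infty(\Omega)$, subtracting the two formulas gives
\begin{equation*}
Y_\varepsilon(t)\le\rho_\varepsilon+\varepsilon KT+K\int_0^tY_\varepsilon(\sigma)\,\rd\sigma
\end{equation*}
as long as $t\le T$ and $Y_\varepsilon\le1$ on $[0,t]$. For such $t$, Gronwall's lemma yields
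\begin{equation*}
Y_\varepsilon(t)\le(\rho_\varepsilon+\varepsilon KT)e^{KT}\,.
\end{equation*}
The right-hand side is less than $1$ for small $\varepsilon$. Then $Y_\varepsilon$ cannot reach the value $1$ in $[0,T]$, and the estimate holds on the whole interval.
\end{proof}

\end{document}
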